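# Variational bounds and controlled equations for universal clusters of heteronuclear mixtures in quasi-low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one light atom and $N$ heavy fermions in quasi-one (q1D) and quasi-two (q2D) dimensions, with unequal trap frequencies and a finite three-dimensional range parameter $R^*$. Cluster energies in this setting have been computed from an effective-range equation whose few-body error was unknown. We derive a low-dimensional equation with the same variables that gives an upper bound on the exact energy for every $N$. For the universal trimer we also obtain a lower bound, and prove that the effective-range energy is never below the exact one. When $\eta=\ell/R^*$ is small, with $\ell$ the confinement length, the relative error of our equation is $O(\eta^{5/3})$ in q1D and $O(\eta^2|\ln\eta|)$ in q2D, uniformly in the scattering length. For unequal frequencies and optimal binding, the effective-range equation errs by at least order $\eta^{2/3}$ and $\eta$, respectively. We also obtain a two-body criterion for trimer formation and the scaling of the deepest binding.

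## I. Introduction

Tight confinement changes how ultracold atoms scatter and bind. It produces new resonances and supports a dimer at every scattering length [1,2]. When two species have different trap frequencies, their center-of-mass and relative motions couple, and the two-body problem acquires many resonances [3–5].

Reduced dimensionality also favors universal $(1+N)$ clusters, in which one light atom binds $N$ heavy fermions [6–10]. Experiments with Li-K and Li-Cr mixtures involve narrow Feshbach resonances, so the range parameter $R^*$ must be kept [11]. Shi and Cui [12] recently computed the low-dimensional scattering length and effective range for unequal frequencies and finite $R^*$. They inserted these into Skorniakov–Ter-Martirosian (STM) equations to predict trimer and tetramer energies. The reduction was tested against the exact dimer energy, and confinement-induced three-body terms were dropped.

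A two-body test does not determine the few-body error. The full confined three-body problem has been solved numerically for equal frequencies [8,13,14] and for an unconfined light atom [13]. Levinsen and Parish [8] justified the effective-range equation by power counting for equal frequencies and $R^*=0$. For equal masses in q1D, however, Chevy and Orso [15] found an emergent three-body term, and Gradova and Chevy [16] showed that a model fitted to two-body data can fail qualitatively. We know of no bounds that relate the effective-range cluster energies to those of the confined system.

In this work we prove such bounds, and construct an equation whose error is smaller by one power of $\ell/R^*$ (up to a logarithm in q2D). All results are analytical. Section II sets up the exact problem and the variational equation. Section III gives the bounds and applies them to Li-Cr and Li-K mixtures, and Sec. IV summarizes. The technical estimates are in the appendices.

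## II. Model and Formalism

We set $\hbar=1$. The atoms have masses $m_h$ and $m_l$, with $M=m_h+m_l$ and $\mu=m_hm_l/M$. They move freely in $d=1$ or $2$ directions. In the other $d_\perp=3-d$ directions they feel the potentials $\frac12m_\sigma\omega_\sigma^2\rho^2$, with $\sigma=h,l$.

The interaction is that of Ref. [12], namely $a_s^{-1}(E)=a_s^{-1}+2\mu R^*E$ with $R^*>0$. It is realized by a closed-channel molecule with contact coupling $\lambda^2=\pi/(\mu^2R^*)$ [13,17]. The molecule has trap frequency $\omega_M=[(m_h\omega_h^2+m_l\omega_l^2)/M]^{1/2}$. "Exact" refers to this three-dimensional model with all transverse modes included.

Each transverse Hamiltonian $h_h,h_l,h_M$ is measured from its own ground state. The breakup threshold is $E=0$, and we write $E=-\kappa^2/2\mu$.

### A. Two-body scattering

Let $\phi^h_n$ and $\phi^l_j$ be real transverse modes with energies $e^h_n$ and $e^l_j$. Define $\chi_{nj}(\rho)=\phi^h_n(\rho)\phi^l_j(\rho)$, $\chi=\chi_{00}$, and

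$$
S_t=\sum_{n,j}e^{-t(e^h_n+e^l_j)}|\chi_{nj}\rangle\langle\chi_{nj}| . \tag{1}
$$

In the imaginary-time representation of Refs. [4,12], the transverse wave function of the molecule is governed by

$$
K_2(E)=\frac{h_M+\nu-E}{\lambda^2}-\int_0^\infty\! dt\left[\Big(\frac{\mu}{2\pi t}\Big)^{d/2}e^{Et}S_t-\Big(\frac{\mu}{2\pi t}\Big)^{3/2}\right], \tag{2}
$$

where $\nu=\frac{d_\perp}{2}(\omega_M-\omega_h-\omega_l)-1/(2\mu R^*a_s)$. The dimer energy $E_2<0$ is the largest $E$ for which $K_2(E)\ge0$. The low-dimensional $T$-matrix is $-\tau(E)$, with $\tau=\langle\chi,K_2^{-1}\chi\rangle$.

The lowest channel contributes the loop

$$
\Pi(E)=\frac{\mu}{\kappa}\quad(d=1),\qquad \Pi(E)=-\frac{\mu}{2\pi}\ln(\kappa^2\ell^2)\quad(d=2), \tag{3}
$$

with $\ell=(m_h\omega_h)^{-1/2}$. Removing it gives $K_r=K_2+\Pi|\chi\rangle\langle\chi|$, which is regular at $E=0$ and is minus the matrix $\mathcal M$ of Ref. [12]. Its derivative is

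$$
-K_r'(E)=\frac1{\lambda^2}+\int_0^\infty\! dt\;t\Big(\frac{\mu}{2\pi t}\Big)^{d/2}e^{Et}\big(S_t-|\chi\rangle\langle\chi|\big). \tag{4}
$$

Since $S_t\ge|\chi\rangle\langle\chi|$, the operator $K_r$ is decreasing and concave in $E$.

Define a vector $\xi_E$ and a number $w(E)$ by

$$
K_r(E)\,\xi_E=w(E)\,\chi,\qquad\langle\chi,\xi_E\rangle=1 . \tag{5}
$$

Then $1/\tau=w-\Pi$ and $w'=\langle\xi_E,K_r'\xi_E\rangle$. The effective parameters of Ref. [12] are the value and slope of $w$ at threshold:

$$
w(0)+Ew'(0)=\begin{cases}\mu\,(a_{\rm1D}+R_{\rm1D}\kappa^2),& d=1,\\[2pt] \frac{\mu}{2\pi}\left[\ln(a_{\rm2D}^2/\ell^2)+R_{\rm2D}\kappa^2\right],& d=2.\end{cases} \tag{6}
$$

For $E<E_2$ the operator $K_2(E)$ is positive, so $1/\tau(E)$ is the minimum of $\langle f,K_2(E)f\rangle$ under the constraint $\langle\chi,f\rangle=1$. Taking $f=\xi_0$ and using the concavity of $K_r$, we find

$$
\frac1{\tau(E)}\le w(0)+Ew'(0)-\Pi(E)\equiv\frac1{\tau_{\rm eff}(E)},\qquad E<E_2 . \tag{7}
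$$

This holds at every $a_s$ for which the parameters (6) are finite.

### B. Exact $(1+N)$ problem

At zero total momentum, the closed-channel amplitude $f$ describes a molecule and $N-1$ spectator fermions with momenta $\mathbf k_2,\dots,\mathbf k_N$. Its kinetic energy is $T=\sum_i k_i^2/2m_h+(\sum_i\mathbf k_i)^2/2M$. We denote the transverse energy of the spectators by $H_\perp$.

Let $W$ break the molecule into two atoms at the same point and antisymmetrize the heavy atoms. Let $H_0$ be the noninteracting open-channel Hamiltonian. Eliminating the open channel gives

$$
\begin{aligned}
K(E)&=\frac{h_M+\nu+T+H_\perp-E}{\lambda^2}-\int_0^\infty\! dt\left[e^{Et}\,W^\dagger e^{-tH_0}W-\Big(\frac{\mu}{2\pi t}\Big)^{3/2}\right]\\
&=K_2(E-T-H_\perp)+X(E),
\end{aligned}\tag{8}
$$

where $X$ is the exchange term. The equation $K(E)f=0$ is the exact confined STM equation [8,13].

The first line of Eq. (8) shows that $K(E)$ is decreasing and concave in $E$. The ground-state energy is given by the Birman–Schwinger principle (see, e.g., Ref. [18]):

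$$
E_{1+N}=\sup\{E<0:\ K(E)\ge0\}. \tag{9}
$$

Slow, distant spectators give $E_{1+N}\le E_2$.

Consider exchange with spectator $i$, whose momentum relative to the molecule is $\mathbf p$. Write $T=T_i+p^2/2\mu_{ad}$, with $\mu_{ad}=m_hM/(m_h+M)$. Let $H_i$ be the transverse energy of the other spectators. The longitudinal and transverse motions factorize at fixed $t$:

$$
X(E)=\sum_{i=2}^N\int_0^\infty\! dt\;e^{t(E-T_i-H_i)}\,(\Gamma_t\,\mathcal I)\otimes B_t . \tag{10}
$$

Here $\mathcal I$ is the inversion $\mathbf p\to-\mathbf p$. With the measure $d^dp/(2\pi)^d$, the longitudinal kernel is

$$
\Gamma_t(\mathbf p,\mathbf p')=e^{-tp^2/2m_h}\;e^{-t(\mathbf p-\mathbf p')^2/2m_l}\;e^{-tp'^2/2m_h}. \tag{11}
$$

The operator $\Gamma_t$ is positive and commutes with $\mathcal I$. A similar separation of even and odd exchange is used in free-space stability proofs [19].

The transverse factor is

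$$
B_t=W_\perp^\dagger\,e^{-t(h_{h,1}+h_{h,i}+h_l)}\,P_\perp\,W_\perp . \tag{12}
$$

The map $W_\perp$ puts heavy atom 1 and the light atom at the transverse position of the molecule. The operator $P_\perp$ swaps the transverse coordinates of heavy atoms 1 and $i$.

### C. Variational equation

For $E<E_2$ we put the spectators in their lowest mode and give the molecule the transverse shape $\xi_{E-T}$:

$$
J\psi=\psi(\mathbf k_2,\dots,\mathbf k_N)\;\xi_{E-T}\otimes(\phi^h_0)^{\otimes(N-1)} . \tag{13}
$$

The quadratic form $Q_E(\psi)=\langle J\psi,K(E)J\psi\rangle$ corresponds to the equation

$$
\boxed{\ \frac{\psi}{\tau(E-T)}+\sum_{i=2}^N\sum_j\int\!\frac{d^dk_1}{(2\pi)^d}\;\frac{v_j(E-T)\,v_j(E-T^{(i)})}{D+e^l_j}\;\psi^{(i)}=0\ } \tag{14}
$$

Here $D=-E+\sum_{m=1}^Nk_m^2/2m_h+(\sum_{m=1}^N\mathbf k_m)^2/2m_l$. The superscript $(i)$ means that $\mathbf k_i$ is replaced by $\mathbf k_1$. The vertices $v_j(E)=\langle\chi_{0j},\xi_E\rangle$ are two-body quantities, and $v_0=1$.

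We define $E^{\rm var}_{1+N}$ as the infimum of the energies $E<E_2$ at which $Q_E$ takes a negative value. If there are none, we set $E^{\rm var}_{1+N}=E_2$.

The STM equations of Ref. [12] follow from Eq. (14) by keeping only $j=0$ and replacing $\tau$ with $\tau_{\rm eff}$. We denote their form by $Q^{\rm eff}_E$ and their energies by $E^{\rm eff}_{1+N}$. Both equations have the same unknown function, and the additional input in Eq. (14) comes from the same two-body matrix.

## III. Results

### A. Bounds at any resonance width

The universal trimer is odd under inversion of the free coordinates. Let $E_3^{\rm odd}\ge E_3$ be the exact lowest energy with this symmetry. On odd functions of $\mathbf p$ with values in the transverse space of the molecule, define

$$
L(E)=K_2\Big(E-\frac{p^2}{2\mu_{ad}}\Big)-\int_0^\infty\! dt\;e^{Et}\,\Gamma_t\otimes S_t , \tag{15}
$$

and let $E_3^{\rm low}=\sup\{E:L(E)\ge0\}$. This problem contains no spectator modes. Its matrix index is the molecular level already used in the two-body problem.

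**Theorem 1.** *For all masses, trap frequencies, $a_s$ and $R^*>0$,*

$$
E_{1+N}\le E^{\rm var}_{1+N}\qquad\text{for every }N, \tag{16}
$$

$$
E_3^{\rm low}\le E_3^{\rm odd}\le E_3^{\rm var}\le E_3^{\rm eff},\qquad E_2\le E_2^{\rm eff}. \tag{17}
$$

*The inequalities involving $E^{\rm eff}$ apply whenever the parameters (6) are finite.*

*Proof.* If $Q_E(\psi)<0$, then $K(E)$ is not nonnegative, so $E_{1+N}\le E$. This proves Eq. (16). Equation (7) shows that $1/\tau_{\rm eff}>0$ below $E_2$, which gives $E_2\le E_2^{\rm eff}$.

Now take $N=2$ and $E<E_2$. The vertices are even in $\mathbf p$, and the $j$th exchange term of $Q_E$ is

$$
\int_0^\infty dt\;e^{t(E-e^l_j)}\,\langle v_j\psi,\Gamma_t\,\mathcal I\,v_j\psi\rangle .
$$

This is nonnegative for even $\psi$ and nonpositive for odd $\psi$. Hence $Q_E$ and $Q_E^{\rm eff}$ can be negative only in the odd sector, and $E_3^{\rm odd}\le E_3^{\rm var}$. In that sector, dropping the terms $j\ne0$ raises $Q_E$, and Eq. (7) raises it again. Thus $Q_E\le Q_E^{\rm eff}$, and $E_3^{\rm var}\le E_3^{\rm eff}$.

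For the lower bound, note that $X=-\int dt\,e^{Et}\,\Gamma_t\otimes B_t$ in the odd sector. The swap $P_\perp$ commutes with the propagator in Eq. (12), and $P_\perp\le1$. Therefore $B_t\le S_t\otimes e^{-th_h}$. Since $\Gamma_t\ge0$,

$$
K(E)\ge\bigoplus_nL(E-e^h_n).
$$

The operator $L$ decreases with $E$. If $L(E)\ge0$, every block is therefore nonnegative, and so is $K(E)$. ∎

For $\omega_h=\omega_l=\omega$, both sides of the bracket are scalar equations with the exact $\tau$. The center of mass separates, so

$$
S_t=\|\chi\|^2(1-e^{-2\omega t})^{-d_\perp/2}e^{-th_M},\qquad \xi_E=\chi/\|\chi\|^2 .
$$

The exchange kernel is then the odd part of

$$
\sum_{n\ge0}\frac{C_n\,r^{2n}}{D+2n\omega},\qquad\text{where}\quad\sum_nC_nx^n=(1-x)^{-d_\perp/2}, \tag{18}
$$

with the odd part taken term by term. The choice $r=m_h/M$ gives $E_3^{\rm var}$, and $r=1$ gives $E_3^{\rm low}$.

Theorem 1 also yields an existence test that needs only the dimer. Let

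$$
P_0=\frac{\Pi'(E_2)}{\Pi'(E_2)-w'(E_2)} . \tag{19}
$$

This is the probability that the exact dimer is in the open channel with both atoms in their lowest modes.

**Corollary.** *The confined system has a bound trimer whenever*

$$
P_0\,\frac{\mu_{ad}}{m_l}>\frac45\quad\text{(q1D)},\qquad P_0\,\frac{\mu_{ad}}{m_l}>3\quad\text{(q2D)}. \tag{20}
$$

*Proof.* On odd functions the $j=0$ exchange term is $-Y$, where $Y\ge0$ has the kernel

$$
Y(\mathbf p,\mathbf p')=\frac{4\mu^2\,\mathbf p\cdot\mathbf p'/m_l}{(\kappa^2+p^2+p'^2)^2-(2\mu\,\mathbf p\cdot\mathbf p'/m_l)^2}.
$$

Put $y(\mathbf p)=\partial_{p'_x}Y(\mathbf p,0)=4\mu^2p_x/[m_l(\kappa^2+p^2)^2]$. The Cauchy–Schwarz inequality for $Y$ gives $Y\ge|y\rangle\langle y|/\partial_xy(0)$. The trial function $\psi=\tau y$ then has $Q_E(\psi)<0$ provided

$$
\frac{4\mu^2\kappa^4}{m_l}\int\!\frac{d^dp}{(2\pi)^d}\;\frac{p_x^2\;\tau(E-p^2/2\mu_{ad})}{(\kappa^2+p^2)^4}>1 . \tag{21}
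$$

Using $\xi_{E_2}$ in the minimum principle for $1/\tau$, and the concavity of $K_2$, we have

$$
\tau(E)\ge\frac{P_0}{\Pi'(E_2)\,(E_2-E)} . \tag{22}
$$

Insert this in Eq. (21) and let $E\uparrow E_2$. For $d=1$ we have $\Pi'=\mu^2/\kappa^3$, and for $d=2$ we have $\Pi'=\mu^2/\pi\kappa^2$. The integral $\int d^dp\,(2\pi)^{-d}(1+p^2)^{-4}$ equals $5/32$ and $1/12\pi$, respectively. This gives Eq. (20). ∎

These conditions are sufficient but not necessary. At $P_0=1$ they require $m_h/m_l>1.25$ and $5.55$, whereas the zero-range thresholds are $1$ [6] and $3.33$ [7].

### B. Accuracy near a narrow resonance

Let $\eta=\ell/R^*$, and define

$$
\kappa_*=\frac{\eta^{1/(4-d)}}{\ell},\qquad E_*=\frac{\kappa_*^2}{2\mu},\qquad\mathcal E=\min(|E_2|,E_*). \tag{23}
$$

Below, $C$ and $c$ are positive constants that depend only on $N$, $m_h/m_l$ and $\omega_h/\omega_l$.

**Theorem 2.** *There is an $\eta_0>0$ such that, for $\eta<\eta_0$ and every $a_s$,*

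$$
0\le E_2-E_{1+N}\le C\,\mathcal E, \tag{24}
$$

$$
0\le E^{\rm var}_{1+N}-E_{1+N}\le C\,\vartheta\,\mathcal E,\qquad \vartheta=\begin{cases}\eta^{5/3},&\text{q1D},\\ \eta^2\ln(1/\eta),&\text{q2D}.\end{cases} \tag{25}
$$

*The trimer bracket also closes: $E_3^{\rm var}-E_3^{\rm low}\le C\eta\,\mathcal E$. If $\mu_{ad}/m_l$ exceeds $4/5$ in q1D, or $3$ in q2D, then*

$$
c\,E_*\le\sup_{a_s}\,(E_2-E_3)\le C\,E_* . \tag{26}
$$

The proof is in Appendix B. Equation (24) identifies $\mathcal E$ as the scale of cluster binding, so Eq. (25) is a relative error on that scale. It holds from weak coupling, through the resonances, to the deep molecular side.

By Eq. (26), the deepest trimer binding scales as $\mu^{-1}(\ell^2R^*)^{-2/3}$ in q1D and as $\mu^{-1}(\ell R^*)^{-1}$ in q2D. It is reached for $|E_2|\gtrsim E_*$, and already attains this order at $|E_2|\sim E_*$. The advantage of q1D found numerically in Ref. [12] thus grows as $(R^*/\ell)^{1/3}$.

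The effective-range equation is provably less accurate in this regime.

**Theorem 3.** *Let $\omega_h\neq\omega_l$, and let $|E_2|/E_*$ lie in a fixed compact subset of $(0,\infty)$. For small $\eta$, both $E_2^{\rm eff}-E_2$ and $E_3^{\rm eff}-E_3$ are at least*

$$
c\,\eta^{2/3}E_*\quad\text{(q1D)},\qquad c\,\eta\,E_*\quad\text{(q2D)}, \tag{27}
$$

*where $c$ also depends on that subset.*

The proof is in Appendix C. Comparison with Eq. (25) shows that Eq. (14) reduces the trimer error by a factor $O(\eta)$ in q1D and $O(\eta|\ln\eta|)$ in q2D. It reproduces $E_2$ exactly. Theorem 3 concerns total energies, and part of the error may cancel in $E_3^{\rm eff}-E_2^{\rm eff}$.

First-order perturbation theory identifies the missing terms. This calculation is only illustrative, and the theorems do not use it. Let $\Phi_0$ be the ground state of $h_M$, and $F=\langle\chi,\Phi_0\rangle$.

To leading order in $\eta$, the operator $\lambda^2K_r$ equals $h_M-E$ plus a constant. Excited molecular levels then add $-E^2\mathcal L_d(r_M)/(\lambda^2F^2\omega_M)$ to $w$. The terms $j\ne0$ of Eq. (14) reduce to a contact term of strength $\mathcal L_d(r_l)/\omega_l$. Summing the Gaussian overlaps gives

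$$
\mathcal L_1(r)=-\tfrac12\ln(1-r^2),\qquad\mathcal L_2(r)=\ln\frac{2}{1+\sqrt{1-r^2}},
$$

$$
r_M=\frac{M\omega_M-m_h\omega_h-m_l\omega_l}{M\omega_M+m_h\omega_h+m_l\omega_l},\qquad r_l=\frac{M\omega_M+m_h\omega_h-m_l\omega_l}{M\omega_M+m_h\omega_h+m_l\omega_l}.
$$

The resulting shift is

$$
E_{1+N}-E^{\rm eff}_{1+N}\simeq-\frac{\mathcal L_d(r_M)}{\omega_M}\big\langle(E-T)^2\big\rangle+\lambda^2F^2\,\frac{\mathcal L_d(r_l)}{\omega_l}\Big\langle\sum_i\delta(\mathbf x_i-\mathbf x_M)\Big\rangle . \tag{28}
$$

The brackets are expectation values in the closed-channel part of the normalized effective eigenstate, and the $\mathbf x$ are longitudinal positions.

The first term is attractive and vanishes for equal frequencies. The second is a repulsive three-body term. Odd parity removes it for the trimer, but no symmetry does so for $N\ge3$. For this reason Theorem 1 makes no claim about $E^{\rm eff}_{1+N}$ when $N\ge3$.

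### C. Li-Cr and Li-K mixtures

We use the parameters of Ref. [12]: equal confinement lengths between $700a_0$ and $1500a_0$, with $R^*=6000a_0$ for Li-Cr and $2400a_0$ for Li-K. The table evaluates the closed formulas above, with the thresholds rounded upward.

| | $m_h/m_l$ | $\mu_{ad}/m_l$ | sufficient $P_0$, q1D | sufficient $P_0$, q2D | $r_M$ | $r_l$ |
|---|---|---|---|---|---|---|
| Li-Cr | 8.8 | 4.64 | 0.18 | 0.65 | 0.25 | 0.62 |
| Li-K | 6.7 | 3.58 | 0.23 | 0.84 | 0.20 | 0.60 |

Theorem 1 applies to both mixtures without approximation. In particular,

$$
E_2-E_3\ \ge\ E_2-E_3^{\rm eff}.
$$

Ref. [12] computes both quantities on the right. Whenever its trimer energy lies below its exact dimer energy, the confined system has a trimer that is at least that deeply bound.

For these mixtures $\eta$ lies between $0.12$ and $0.63$. We have not evaluated $\eta_0$ or the constants in Theorems 2 and 3, so those theorems do not give numerical error bars at these values. For the trimer, such an error bar follows from solving Eqs. (14) and (15), which we have not done here.

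## IV. Summary

We have related the low-dimensional description of heteronuclear clusters to the exact confined problem, for unequal trap frequencies and finite $R^*$. Equation (14) gives an upper bound for every cluster size. The universal trimer is bounded on both sides for all parameters, and the effective-range prediction is itself an upper bound.

Near a narrow resonance, the error of Eq. (14) is controlled uniformly in the scattering length. For unequal frequencies it is parametrically smaller than that of the effective-range equation. The same estimates determine how the deepest trimer binding scales in q1D and q2D. A comparably sharp lower bound for $N\ge3$ at arbitrary resonance width remains open.

## Appendix A: Details of the operator estimates

In the appendices we set $\mu=\ell=1$, so that $\lambda^2=\pi\eta$ and $\kappa_*^{4-d}=\eta$. We write $\omega=\min(\omega_h,\omega_l)$.

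**Transverse kernel.** In each confined direction, Mehler's formula gives

$$
S_t(x,x')=\mathcal A_t\exp\!\left[-\tfrac12\alpha_t(x^2+x'^2)+\gamma_txx'\right],
$$

$$
\alpha_t=\sum_\sigma\frac{m_\sigma\omega_\sigma}{\tanh\omega_\sigma t},\qquad\gamma_t=\sum_\sigma\frac{m_\sigma\omega_\sigma}{\sinh\omega_\sigma t},\qquad\mathcal A_t=\prod_\sigma\Big[\frac{m_\sigma\omega_\sigma}{\pi(1-e^{-2\omega_\sigma t})}\Big]^{1/2}.
$$

Since $\alpha_t\ge\gamma_t$, the row integrals of this kernel, and hence its norm, are at most $\mathcal A_t\sqrt{2\pi/\alpha_t}$. Its matrix element between $e^{-ax^2/2}$ and $e^{-a'x^2/2}$ is $2\pi\mathcal A_t[(\alpha_t+a)(\alpha_t+a')-\gamma_t^2]^{-1/2}$.

For small $t$ we have $\alpha_t,\gamma_t=M/t+O(t)$ and $\mathcal A_t=\sqrt{m_hm_l}\,(1+O(t))/2\pi t$. For $t\le1$ it follows that

$$
\|S_t\|\le(2\pi t)^{-d_\perp/2}(1+Ct),\qquad\langle G,S_tG\rangle=(2\pi t)^{-d_\perp/2}\big[\|G\|^2+O(t)\big], \tag{A1}
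$$

where $G$ is any fixed combination of the Gaussians $\Phi_0$ and $\chi$. For $t\ge1$, Eq. (1) gives

$$
0\le S_t-|\chi\rangle\langle\chi|\le Ce^{-\omega t}. \tag{A2}
$$

Equation (4) therefore implies

$$
\lambda^{-2}\le-K_r'(E)\le\lambda^{-2}+C\qquad(E\le0). \tag{A3}
$$

**Molecular gap.** Take a unit vector $f$ and subtract the expectation values of Eq. (2) in $f$ and in $\Phi_0$. Using Eq. (A1) for $t\le1$ and Eq. (A2) for $t\ge1$, we obtain for all $E<0$

$$
\lambda^2\langle f,K_2f\rangle\ge\lambda^2\langle\Phi_0,K_2\Phi_0\rangle+\langle f,h_Mf\rangle-C\eta-\lambda^2I(E)\big(|\langle\chi,f\rangle|^2-F^2\big), \tag{A4}
$$

where $I(E)=\int_1^\infty dt\,(2\pi t)^{-d/2}e^{Et}>0$.

Suppose that $|\langle\chi,f\rangle|\le F/2$. Then the last term is positive. Also, $f$ lies at a fixed distance from the ray of $\Phi_0$, so $\langle f,h_Mf\rangle\ge c$. Since $K_2(E_2)\ge0$, we conclude that for small $\eta$ and every $a_s$,

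$$
\lambda^2\langle f,K_2(E_2)f\rangle\ge c\|f\|^2\qquad\text{if }|\langle\chi,f\rangle|\le\tfrac12F\|f\|. \tag{A5}
$$

The vector $\xi_{E_2}$ is annihilated by $K_2(E_2)$, so it violates this condition. Applying the same dichotomy to a general $f$, we obtain

$$
\|\xi_{E_2}\|\le2/F,\qquad\lambda^2K_2(E_2)+s|\chi\rangle\langle\chi|\ge cs\quad(0<s\le1). \tag{A6}
$$

**Longitudinal kernel.** Equation (11) gives $\|\Gamma_t\|\le Ct^{-d/2}$ and $\Gamma_t(\mathbf p,\mathbf p)=e^{-tp^2/m_h}$. For $0<q\le\frac12$, let $\Lambda(q)=1/q$ when $d=1$, and $\Lambda(q)=\ln(1/q)$ when $d=2$. A positive operator is bounded by its trace, so

$$
\|(p^2+q^2)^{-1/2}\Gamma_t\|^2\le\|\Gamma_t\|\int\!\frac{d^dp}{(2\pi)^d}\frac{e^{-tp^2/m_h}}{p^2+q^2}\le Ct^{-d/2}\Lambda(q)(1+|\ln t|). \tag{A7}
$$

The odd part of $\Gamma_t$ has the diagonal $e^{-tp^2}\sinh(tp^2/m_l)$. The trace bound applied to $|p|^{-1}\Gamma_t|p|^{-1}$ then gives

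$$
\Gamma_t\le Ct^{1-d/2}p^2\qquad\text{on odd functions}. \tag{A8}
$$

**Exchange.** Write $X=X_0+X_1$, where $X_0$ contains the intermediate states in which every atom is in its lowest mode. The part $X_0$ depends on $f$ only through

$$
u[f]=\langle\chi\otimes(\phi_0^h)^{\otimes(N-1)},f\rangle ,
$$

which is a function of the momenta. As an operator on $u$ it satisfies

$$
\|X_0\|\le C\kappa^{d-2},\qquad\|\partial_EX_0\|\le C\kappa^{d-4}. \tag{A9}
$$

These bounds follow by integrating $\|\Gamma_t\|$, except for the first one when $d=2$. In that case the kernel is at most $C/(p^2+p'^2)$, which is bounded by the Schur test with weight $1/|p|$ (compare Ref. [20]).

For the remainder we claim that, for all $E<0$ and $0<q\le\frac12$,

$$
|\langle f,X_1g\rangle|\le C\sqrt{\Lambda(q)}\;\|(T+q^2)^{1/2}f\|\;\|(H_\perp+1)^{1/2}g\| . \tag{A10}
$$

To prove this, expand $g=\sum_ng_n(\rho)\phi^h_n(y)$ in the modes of spectator $i$. Let $\mathcal G^\sigma_t$ be the kernel of $e^{-th_\sigma}$. Equation (12) becomes

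$$
(B_tg)(\rho',y')=\sum_ne^{-te^h_n}\phi^h_n(\rho')\,b_n(\rho',y'),\qquad b_n=\int d\rho\;\mathcal G^l_t(\rho',\rho)\,\mathcal G^h_t(y',\rho)\,g_n(\rho),
$$

and $\|b_n\|^2=\langle g_n,S_{2t}g_n\rangle$. Apply the Cauchy–Schwarz inequality in $n$ with weight $e^h_n+1$. For $t\le1$ and $d_\perp\le2$,

$$
\sum_n\frac{e^{-2te^h_n}\phi^h_n(\rho')^2}{e^h_n+1}=\int_0^\infty\! ds\,e^{-s}\,\mathcal G^h_{2t+s}(\rho',\rho')\le C(1+|\ln t|).
$$

Together with Eq. (A1), this gives

$$
\|B_t(h_h+1)^{-1/2}\|\le Ct^{-d_\perp/4}(1+|\ln t|)^{1/2}.
$$

The subtracted lowest-mode term is bounded, so it obeys the same estimate.

By Eq. (A7) and $d+d_\perp=3$, the weighted integrand of $X_1$ is at most $C\sqrt\Lambda\,t^{-3/4}(1+|\ln t|)$ for $t\le1$. For $t\ge1$, every remaining intermediate state carries a transverse quantum, which supplies a factor $Ce^{-\omega t}$. Both regions are integrable, and Eq. (A10) follows.

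By dominated convergence, the constant in Eq. (A10) tends to zero as $E\to-\infty$. Hence the energy (9) is finite for every $R^*>0$.

## Appendix B: Details of the narrow-resonance bounds

We prove Theorem 2. Put $\Omega=T+H_\perp+\kappa_*^2$ and $\Lambda_*=\Lambda(\kappa_*)$. Then $\eta^2\Lambda_*\le\vartheta$.

**Step 1: a rough lower bound.** We show that, for a large constant $A$ and $E'=E_2-A\mathcal E$,

$$
\lambda^2K(E')\ge c\,\Omega . \tag{B1}
$$

Equation (4) gives

$$
\lambda^2K_2(E'-T-H_\perp)\ge T+H_\perp+A\mathcal E+\lambda^2K_2(E_2)+\lambda^2[\Pi(E_2)-\Pi(E')]\,|\chi\rangle\langle\chi| .
$$

If $|E_2|\ge E_*$, Eq. (A9) gives $\lambda^2\|X_0\|\le C\eta\kappa_*^{d-2}=C\kappa_*^2$. The term $A\mathcal E=A\kappa_*^2/2$ absorbs this for large $A$.

If $|E_2|<E_*$, then $E'=(1+A)E_2$. For large $A$, Eqs. (3) and (A9) give

$$
\lambda^2\big[\Pi(E_2)-\Pi(E')-\|X_0(E')\|\big]\ge c\,\eta\,\kappa_*^{d-2}=c\,\kappa_*^2 .
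$$

When all spectators are in the lowest mode, Eq. (A6) turns this rank-one term into the bound $c\kappa_*^2$. When a spectator is excited, $X_0$ vanishes and $H_\perp\ge\omega_h$.

In both cases $\lambda^2(K_2+X_0)\ge c\,\Omega$. Equation (A10) with $q=\kappa_*$ bounds $\lambda^2X_1$ by $C\eta\sqrt{\Lambda_*}\,\kappa_*^{-1}\,\Omega$. This coefficient tends to zero with $\eta$, which proves Eq. (B1) and hence Eq. (24).

**Step 2: the omitted states.** Let $E<E^{\rm var}_{1+N}$. Decompose any $f$ as $f=J\psi+g$ with $\psi=u[f]$, so that $u[g]=0$.

The cross term of $K_2$ vanishes, because $K_2(E-T)\xi_{E-T}$ is proportional to $\chi$. The part $X_0$ annihilates $g$. Thus

$$
\langle f,Kf\rangle=Q_E(\psi)+2\,{\rm Re}\,\langle J\psi,X_1g\rangle+\langle g,Kg\rangle ,
$$

and $Q_E(\psi)\ge0$.

Each component of $g$ either has an excited spectator or is orthogonal to $\chi$. Let $\|g\|_+^2=\langle g,(T+H_\perp+1)g\rangle$. Equation (A5), and Eq. (A10) with $q=\frac12$, give $\lambda^2\langle g,Kg\rangle\ge c\|g\|_+^2$.

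For the cross term we use Eq. (A10) with $q=\kappa_*$, together with $\|\Omega^{1/2}J\psi\|\le\|\Omega^{1/2}f\|+\|g\|_+$. This gives

$$
\lambda^2\langle f,Kf\rangle\ge c\|g\|_+^2-C\eta\sqrt{\Lambda_*}\,\big(\|\Omega^{1/2}f\|+\|g\|_+\big)\|g\|_+ .
$$

Since $\eta\sqrt{\Lambda_*}\to0$, completing the square yields

$$
\lambda^2K(E)\ge-C\vartheta\,\Omega . \tag{B2}
$$

**Step 3: concavity.** Let $s=C\vartheta/c$, with the constants of Eqs. (B1) and (B2). For small $\eta$ we have $s<1$, and

$$
K\big((1-s)E+sE'\big)\ge(1-s)K(E)+sK(E')\ge0 .
$$

Let $E\uparrow E^{\rm var}_{1+N}$. Since $E^{\rm var}_{1+N}-E'\le A\mathcal E$, we obtain $E_{1+N}\ge E^{\rm var}_{1+N}-sA\mathcal E$. This is Eq. (25).

**Step 4: the trimer bracket.** Restrict the odd three-body operator $K(E)$ to a spectator in the lowest mode. The result is Eq. (15) with $S_t$ replaced by its $n=0$ part, which lies between $|\chi\rangle\langle\chi|$ and $S_t$. By Eqs. (A1), (A2) and (A8), $L(E)$ is below this restriction by at most $CT$.

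Therefore $\lambda^2L(E)\ge-C\eta\,\Omega$ for $E\le E_3^{\rm odd}$, and $\lambda^2L(E')\ge c\,\Omega$. The operator $L$ is concave in $E$, so Step 3 gives $E_3^{\rm odd}-E_3^{\rm low}\le C\eta\,\mathcal E$. Adding Eq. (25) gives the stated width of the bracket.

**Step 5: the deepest binding.** Equations (A3) and (A6) give $|w'(E_2)|\le C/\lambda^2$. Hence

$$
P_0^{-1}-1\le C\,(|E_2|/E_*)^{2-d/2}.
$$

Tune $a_s$ so that $|E_2|$ is a small fixed multiple of $E_*$. Then Eq. (20) holds with a margin independent of $\eta$.

After Eq. (22) is inserted, the left side of Eq. (21) is $P_0$ times a continuous function of $E/E_2$ that depends only on the mass ratio. The inequality therefore persists down to $E=(1+c)E_2$. This proves the lower bound in Eq. (26), and Eq. (24) gives the upper bound. ∎

## Appendix C: Details of the effective-range error

We prove Theorem 3. Let $\delta(E)=\lambda^2\langle\Phi_0,K_r(E)\Phi_0\rangle$. For $-1\le E<0$ we have $|\Pi-I|\le C$, so Eq. (A4) gives

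$$
\lambda^2K_r(E)\ge h_M+\delta(E)-C\eta . \tag{C1}
$$

By continuity this also holds at $E=0$.

Positivity of $K_2(E_2)$ gives $\delta(E_2)\ge0$. Evaluating Eq. (C1) on $\xi_{E_2}$ gives $\delta(E_2)\le C\eta+\lambda^2\Pi(E_2)\|\chi\|^2$. The right side tends to zero in the stated window, so Eq. (A3) implies $\delta(0)\to0$.

By Eq. (C1), $K_r(0)$ is then positive on the orthogonal complement of $\chi$. Hence $\xi_0$ minimizes $\langle f,K_r(0)f\rangle$ under $\langle\chi,f\rangle=1$. Comparison with $f=\Phi_0/F$ gives $\langle\xi_0,h_M\xi_0\rangle\le o(1)(1+\|\xi_0\|^2)$. It follows that $\xi_0\to\Phi_0/F$.

Let $G=\Phi_0-F\chi/\|\chi\|^2$, which is orthogonal to $\chi$. It is nonzero exactly when $M\omega_M\ne m_h\omega_h+m_l\omega_l$, that is, when $\omega_h\ne\omega_l$. With $\mathcal N=-K_r'(0)$, Eqs. (A1)–(A3) give

$$
\lambda^2\langle G,\mathcal N\xi_0\rangle\to\|G\|^2/F>0,\qquad\lambda^2\langle G,K_r(0)G\rangle\le C .
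$$

We now use $\xi_0-xG$ in the minimum principle for $1/\tau$. Concavity gives $K_r(E)\le K_r(0)+|E|\mathcal N$, and Eq. (5) gives $\langle G,K_r(0)\xi_0\rangle=0$. For $x>0$ and $E<E_2$ we find

$$
\frac{\lambda^2}{\tau(E)}\le\frac{\lambda^2}{\tau_{\rm eff}(E)}-cx|E|+Cx^2(1+|E|).
$$

Choosing $x$ to be a small multiple of $|E_2|$ sharpens Eq. (7) to

$$
\frac1{\tau(E)}\le\frac1{\tau_{\rm eff}(E)}-\frac{cE_2^2}{\lambda^2},\qquad E<E_2 . \tag{C2}
$$

For $E\le E_2/2$, the energy derivatives of $1/\tau_{\rm eff}$ and of $Q^{\rm eff}_E$ are bounded by $C/\lambda^2$. This follows from Eqs. (3), (A3) and (A9), together with $\kappa_*^{d-4}=1/\eta$. Letting $E\uparrow E_2$ in Eq. (C2) therefore gives $E_2^{\rm eff}-E_2\ge cE_2^2$.

For the trimer, put $\zeta=c'E_2^2$ with a small constant $c'$, and let $E=E_3^{\rm eff}-\zeta$. If $E\ge E_2$, then $E_3\le E$ at once.

Otherwise $E+2\zeta<E_2/2$, and $Q^{\rm eff}_{E+2\zeta}$ is negative on some normalized odd $\psi$. The derivative bound and Eq. (C2) give

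$$
Q_E(\psi)\le\frac{2C\zeta-cE_2^2}{\lambda^2}<0
$$

when $c'$ is small enough. Hence $E_3\le E$ in this case too.

Finally, $E_2^2$ is of order $\kappa_*^2E_*$ in the stated window. This is $\eta^{2/3}E_*$ in q1D and $\eta E_*$ in q2D, which proves Eq. (27). ∎
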